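# A short proof of the coarse Gallai theorem, with linear radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distel, Giocanti, Hodor, Legrand-Duchesne and Micek proved that a graph either contains $k$ $A$-paths pairwise at distance at least $d$, or has at most $4k-4$ balls of radius $256^k d$ that together meet every $A$-path. We give a short proof whose only outside ingredient is Brouwer's fixed-point theorem. It lowers the radius to $13d$ with the same number of balls, and so proves Geelen's conjecture that the radius need not depend on $k$.

## 1. Introduction

Graphs are finite. For $A\subseteq V(G)$, an *$A$-path* is a path with at least two vertices and both ends in $A$. Distances are measured in $G$. If $S$ is a vertex, a vertex set or a walk, then $B(S,r)$ is the set of vertices at distance at most $r$ from $S$.

### Previous results

Gallai [2] proved that $G$ has either $k$ disjoint $A$-paths or a set of at most $2k-2$ vertices meeting every $A$-path. Distel, Giocanti, Hodor, Legrand-Duchesne and Micek proved a coarse version.

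**Coarse Gallai theorem** ([1, Theorem 1]). *There are functions $f$ and $g$ such that, for all positive integers $k,d$, every graph $G$ and every $A\subseteq V(G)$, either $G$ contains $k$ $A$-paths pairwise at distance at least $d$, or there is a set $X$ of at most $f(k)$ vertices such that every $A$-path meets $B(X,g(k,d))$.*

They obtain $f(k)=4k-4$ and $g(k,d)=256^kd$. To my knowledge, theirs is the only previous proof. It grows a fat model of a subcubic forest, using a tripod lemma, a cleaning lemma, an augmentation lemma with a long case analysis, and lemmas on subcubic forests. Each growth step loses a constant factor in distance, which makes the radius exponential.

Geelen's conjecture, as stated in [4, Conjecture 2], says that $g$ can be chosen independent of $k$. It is also posed as [1, Conjecture 3], where the authors ask whether $g$ can be linear in $d$. Hickingbotham and Joret [4] proved the case $d=2$, with $4k-4$ balls of radius $4$ or $O(k)$ balls of radius $1$. A weaker result for $d=2$ was announced by Albrechtsen, Knappe and Wollan (see [4]). Liu [7] obtained a radius linear in $d$ for graphs excluding a fixed minor. The analogous coarse version of Menger's theorem is false [9].

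### What is new

**Theorem 1.** *Let $k,d$ be positive integers, let $G$ be a graph and let $A\subseteq V(G)$. Suppose that $G$ does not contain $k$ $A$-paths pairwise at distance at least $d$. Then:*

*(i) there is a set $X$ of at most $9k-9$ vertices such that every $A$-path meets $B(X,5d)$;*

*(ii) there is a set $X$ of at most $4k-4$ vertices such that every $A$-path meets $B(X,13d)$.*

Part (i) already implies the coarse Gallai theorem, and Geelen's conjecture with both functions linear. Its proof consists of one lemma (Section 2) and two short counts (Section 3). Part (ii) applies the same lemma more carefully (Section 4) and also implies the explicit bounds of [1]. Section 5 deduces the variant for paths with distant ends [1, Theorem 2].

The idea is to choose all the paths at once. Take a probability distribution on walks between distinct vertices of $A$, each with a designated centre. Charge tolls wherever ends and centres accumulate. By Brouwer's theorem, some distribution uses only the walks that are cheapest under its own tolls. Two such walks are far apart unless they share an end or have nearby centres, because otherwise a shortcut between them would be cheaper still. If the distribution is spread out, this gives a packing. If it is concentrated, then even the cheapest walk pays a high toll, so every $A$-path passes one of the few places with a high toll.

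The fixed-point step is the standard existence argument for equilibria [3, 8]. The use of topologically obtained weightings to compare packing and covering numbers is familiar from the work of Tardos [10] and Kaiser [6] on multiple intervals. The exchange argument at the end of Section 4 is the usual analysis of local search for set packing [5].

## 2. The equilibrium lemma

Fix $G$, $A$, $k$ and $d$. We assume that $G$ has an $A$-path, since otherwise $X=\emptyset$ works.

A *leg* is a walk $L$ that starts in $A$ and has length $0\le |L|\le |V(G)|$. Its first vertex is its *root*. A *link* is a pair of legs with different roots and the same last vertex, which is called the *centre* of the link.

Every link contains an $A$-path. Conversely, every $A$-path can be viewed as a link by choosing any of its vertices as the centre. The set $\mathcal E$ of links is therefore nonempty, and it is finite.

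Two links *clash* if they have a common root or their centres are at distance at most $2d$. In particular, every link clashes with itself.

Let $\Delta\subseteq\mathbb R^{\mathcal E}$ be the simplex of probability distributions on $\mathcal E$. Given $x\in\Delta$, the *weight* of a set $F$ of links is $x(F)=\sum_{e\in F}x_e$, and a link $e$ is *active* if $x_e>0$.

In the lemma, think of $\varphi_x(a,v)$ as the toll charged at $v$ to legs with root $a$.

**Lemma 2.** *For each $a\in A$ and $v\in V(G)$, let $x\mapsto\varphi_x(a,v)$ be a continuous real function on $\Delta$. Then there are $x\in\Delta$ and $\lambda\in\mathbb R$ such that:*

*(a) for every $A$-path $P$, we have $\varphi_x(a,v)\ge\lambda$ for some end $a$ of $P$ and some $v\in B(P,d)$;*

*(b) if a leg of an active link has root $a$ and contains $v$, then $\varphi_x(a,v)\le\lambda$;*

*(c) any two active links that do not clash are at distance at least $d$.*

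**Proof.** The *stem* of a leg $L$ is the walk obtained by deleting its last $d$ steps. If $|L|\le d$, the stem is just the root. For a leg $L$ with root $a$ and stem $S$, put
$$T_x(L)=\max\{\varphi_x(a,v): v\in B(S,d)\},$$
and note that
$$V(L)\subseteq B(S,d)\subseteq B(L,d).\tag{1}$$
For $\varepsilon\ge0$, define the *cost* of a link $e=\{L_1,L_2\}$ by
$$c^\varepsilon_e(x)=\max\{\,T_x(L_1)+\varepsilon|L_1|,\ T_x(L_2)+\varepsilon|L_2|\,\}.$$
This is continuous in $(x,\varepsilon)$. Call $x$ an *equilibrium for $\varepsilon$* if every active link has minimum cost among all links.

*Step 1: there is an equilibrium for every $\varepsilon$.* Let $\pi:\mathbb R^{\mathcal E}\to\Delta$ send each point to its nearest point in $\Delta$. By Brouwer's theorem, every continuous map $\Delta\to\Delta$ has a fixed point, so some $x$ satisfies $x=\pi(x-c^\varepsilon(x))$. As $\Delta$ is convex, this means that $\langle c^\varepsilon(x),y-x\rangle\ge0$ for all $y\in\Delta$. Letting $y$ range over the vertices of $\Delta$, we see that every link costs at least the $x$-average cost. Hence every active link has minimum cost.

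*Step 2: an equilibrium for $\varepsilon>0$ satisfies (c).* Suppose that active links $e$ and $f$ do not clash, but a vertex $u$ on a leg $L$ of $e$ and a vertex $w$ on a leg $M$ of $f$ are at distance $s\le d-1$. Fix occurrences of $u$ and $w$ on these walks, and let $i$ and $j$ be the numbers of steps that follow them. The centres of $e$ and $f$ are more than $2d$ apart, so $i+s+j>2d\ge 2s+2$. In particular, $i+j\ge s+2$.

We may arrange that $i,j\ge1$, as follows. At most one of $i,j$ is zero, say $i=0$. Then $u$ is the centre of $e$. The roots of $e$ differ, so we may take $L$ to be a leg of $e$ of positive length, and move $u$ one step back along it. This increases $i$ by one and $s$ by at most one. So in every case we have
$$i,j\ge1,\qquad s\le d,\qquad s\le(i-1)+(j-1).$$

A shortest $u$–$w$ path therefore contains a vertex $z$ with $\operatorname{dist}(u,z)<i$ and $\operatorname{dist}(w,z)<j$. Let $L'$ follow $L$ as far as $u$ and then follow this path to $z$. Define $M'$ from $M$ and $w$ in the same way.

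Then $|L'|<|L|$. At most $d$ steps of $L'$ come after $u$, so the stem of $L'$ is an initial segment of $L$. It is no longer than the stem of $L$, so it is contained in that stem, and $T_x(L')\le T_x(L)$. Likewise $|M'|<|M|$ and $T_x(M')\le T_x(M)$.

Since $e$ and $f$ have no common root, $\{L',M'\}$ is a link. Since $\varepsilon>0$, its cost is strictly less than $\max\{c^\varepsilon_e(x),c^\varepsilon_f(x)\}$. This is a contradiction, because both $e$ and $f$ have minimum cost.

*Step 3: let $\varepsilon\to0$.* By compactness, there are positive numbers $\varepsilon_n\to0$ with equilibria $x_n$ that converge to some $x\in\Delta$. For large $n$, every link that is active for $x$ is active for $x_n$. So $x$ satisfies (c), and by continuity $x$ is an equilibrium for $0$.

Put $\lambda=\min_e c^0_e(x)$. Every $A$-path, viewed as a link, has a leg $L$ with $T_x(L)\ge\lambda$. Every leg $L$ of an active link has $T_x(L)\le\lambda$. By (1), these two facts give (a) and (b). ∎

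Under the hypothesis of Theorem 1, property (c) implies:
$$\text{every family of pairwise non-clashing active links has size at most }k-1.\tag{2}$$

## 3. Proof of Theorem 1(i)

Call the two roots and the centre of a link its *marks*. Let $\sigma_x(v)$ be the weight of the links that have a mark in $B(v,2d)$. Apply Lemma 2 with $\varphi_x(a,v)=\sigma_x(v)$ to obtain $x$ and $\lambda$.

Take a maximal family of pairwise non-clashing active links, and let $Y$ be the set of their marks. By (2), $|Y|\le3(k-1)$. Every active link clashes with a member of the family, and so has a mark in $B(Y,2d)$. By (b),
$$1\le\sum_{v\in Y}\sigma_x(v)\le3(k-1)\lambda .$$

Let $H=\{v:\sigma_x(v)\ge\lambda\}$, and let $X$ be a maximal subset of $H$ with pairwise distances greater than $4d$. The balls $B(v,2d)$ for $v\in X$ are disjoint, and a link has at most three marks. Hence
$$\lambda|X|\le\sum_{v\in X}\sigma_x(v)\le3 .$$

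The two inequalities give $|X|\le9(k-1)$. By (a), every $A$-path meets $B(H,d)$. By maximality, $H\subseteq B(X,4d)$. So every $A$-path meets $B(X,5d)$. ∎

This completes the proof of the coarse Gallai theorem and of Geelen's conjecture.

## 4. Proof of Theorem 1(ii)

To use fewer balls, we charge roots and centres separately. Let $\alpha_x(a)$ be the weight of the links that have $a$ as a root. Let $\beta_x(w)$ be the weight of the links whose centre lies in $B(w,4d)$. Put $t=1/(4k-3)$ and write $r^+=\max\{r,0\}$. Apply Lemma 2 with
$$\varphi_x(a,v)=(\alpha_x(a)-2t)^+ +\max_{w\in B(v,4d)}(\beta_x(w)-t)^+ .$$
Fix the resulting $x$ and $\lambda$, and drop the subscript $x$.

The centre of a link lies on both of its legs. So by (b), whenever an active link has $a$ as a root and has its centre in $B(w,4d)$,
$$(\alpha(a)-2t)^+ +(\beta(w)-t)^+\le\lambda.\tag{3}$$
In particular, $\lambda\ge0$.

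### If $\lambda>0$, we obtain the required balls

Put
$$Y=\{a\in A:\alpha(a)>2t\},\qquad H=\{w:\beta(w)\ge t+\lambda\}.$$
Let $Z$ be a maximal subset of $H$ with pairwise distances greater than $8d$, and let $X=Y\cup Z$. By (a), every $A$-path either has an end in $Y$ or meets $B(H,5d)$. Since $H\subseteq B(Z,8d)$, every $A$-path meets $B(X,13d)$.

By (3), no active link has both a root in $Y$ and its centre in $B(Z,4d)$. Also, the balls $B(w,4d)$ for $w\in Z$ are disjoint. So each link contributes at most its own weight to the left side of the following inequality, which therefore holds:
$$\sum_{a\in Y}\frac{\alpha(a)}2+\sum_{w\in Z}\beta(w)\le1 .$$
Every summand exceeds $t$. Hence $|X|<1/t=4k-3$, as required.

### The case $\lambda=0$ is impossible

Suppose that $\lambda=0$. Then (3) gives
$$\alpha(a)\le2t\ \text{ for all }a\in A,\qquad \beta(w)\le t\ \text{ for all }w\in V(G).\tag{4}$$

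**Claim.** *Every set $F$ of pairwise clashing links has weight at most $3t$.*

*Proof.* Call the unordered pair of roots of a link its *type*. Links of $F$ with disjoint types have centres at distance at most $2d$. This implies:

(∗) If $e,f\in F$ have disjoint types, then the links of $F$ whose type is disjoint from at least one of these two types have total weight at most $t$.

Indeed, all their centres are within distance $4d$ of the centre of $e$, so (4) applies.

Suppose that $x(F)>3t$. If the types in $F$ pairwise intersect, they form a star or a triangle, and (4) gives $x(F)\le2t$ or $x(F)\le3t$, respectively. So $F$ has two disjoint types $ab$ and $pq$.

By (∗), the links of $F$ of types other than $ap,bq,aq,bp$ weigh at most $t$. By symmetry, we may therefore assume that those of types $ap$ and $bq$ together weigh more than $t$. By (∗), these two types cannot both occur in $F$. So we may assume that the links of $F$ of type $ap$ alone weigh more than $t$. By (∗) once more, every type in $F$ meets $\{a,p\}$. The sum $\alpha(a)+\alpha(p)$ thus counts every link of $F$, and counts those of type $ap$ twice. Hence $x(F)<4t-t$, a contradiction. ∎

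Now let $e_1,\dots,e_m$ be a largest family of pairwise non-clashing active links. Let $N_i$ be the set of active links that clash with $e_i$. By (4), $x(N_i)\le2t+2t+t=5t$.

Let $F_i$ consist of the links of $N_i$ that lie in no other $N_j$. Any two links of $F_i$ clash, since otherwise we could replace $e_i$ by both of them and get a larger family. By the Claim, $x(F_i)\le3t$.

Every active link lies in some $N_i$, and if it lies in only one, then it also lies in $F_i$. Therefore
$$2\le\sum_{i=1}^m\bigl(x(N_i)+x(F_i)\bigr)\le8tm .$$
So $m\ge1/(4t)=k-\tfrac34$, contradicting (2). This proves Theorem 1(ii). ∎

## 5. Paths with distant ends, and remarks

An $A$-path is *$r$-coarse* if its ends are at distance at least $r$. The following strengthens [1, Theorem 2], in which both $2d$ and $14d$ are replaced by $256^kd$.

**Corollary 3.** *Either $G$ contains $k$ $d$-coarse $A$-paths pairwise at distance at least $d$, or there is a set $X$ of at most $4k-4$ vertices such that every $2d$-coarse $A$-path meets $B(X,14d)$.*

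**Proof.** Let $A'$ be a maximal subset of $A$ with pairwise distances at least $d$. Every $A'$-path is a $d$-coarse $A$-path. So if the first outcome fails, Theorem 1(ii) gives a set $X$ of at most $4k-4$ vertices such that every $A'$-path meets $B(X,13d)$.

Let $P$ be a $2d$-coarse $A$-path. Each end of $P$ is at distance less than $d$ from a vertex of $A'$, and these two vertices must be distinct. Hence $B(P,d)$ contains an $A'$-path, and so $P$ meets $B(X,14d)$. ∎

**Sharpness.** Both bounds in Theorem 1(ii) are optimal up to constant factors. Long subdivisions of $K_{2k-1}$ show that $2k-2$ balls may be needed [4].

For the radius, let $d\ge2$, replace each edge of $K_n$ by a path of length $d-1$, and let $A$ be the set of original vertices. No two $A$-paths are at distance at least $d$. A ball of radius less than $(d-1)/2$ contains at most one vertex of $A$, so the subdivided edges that it meets have a common end. At least $n-1$ such balls are therefore needed, and $n$ is arbitrary.

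**Comparison with Menger's theorem.** Step 2 of Lemma 2 joins whichever two legs come close to each other, so it needs any two distinct roots to be allowed as the ends of a path. This fails for $S$–$T$ paths, consistently with the counterexample in [9].

**Algorithms.** The authors of [1] note that their proof gives a fixed-parameter algorithm. The proof here is an existence proof, and no running-time bound is claimed.
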